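\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Sgen}{S_{\text{gen}}}
\newcommand{\Srel}{S_{\text{rel}}}
\newcommand{\Smc}{S_{\text{mc}}}

\title{Maximal entropy and its breakdown in two-dimensional\\ nearly de Sitter gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when a cosmological horizon has the largest generalized entropy at fixed quasi-local
energy, in two-dimensional dilaton gravity coupled to conformal matter and bounded by a York
wall. For arbitrary time-dependent states, and to all orders in the semi-classical
backreaction, the generalized entropy equals minus an off-shell microcanonical action minus a
relative entropy. If the wall lies outside the quantum-corrected Nariai radius, we prove that
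the entropy has a global maximum, which is attained only by a static patch in the
Hartle--Hawking state. This holds in de Sitter Jackiw--Teitelboim (JT) gravity, where we give
the maximum in closed form, and in the full spherical reduction of Einstein gravity in any
dimension $d\geq4$. If the wall lies at or inside the classical Nariai radius, the statement is
false: at every positive energy there are solutions whose quantum extremal surfaces have
arbitrarily large entropy. In weakly coupled JT gravity these surfaces are out of causal
contact with the wall, and the bound continues to hold in its causal patch.
\end{abstract}

\section{Introduction}\label{sec:intro}

An observer in de Sitter (dS) space is surrounded by a horizon which carries an entropy
\cite{GH}. Matter placed in the static patch shrinks this horizon, and in familiar examples
the area lost outweighs the entropy added. This has led to the expectation that the empty
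static patch is a state of maximal entropy \cite{Maeda,Bousso}. Much of the discussion of
static patch holography, including the idea that the patch has finitely many states, rests on
this expectation.

To make it precise one must say what is held fixed. Following York and Brown
\cite{York,BY1,BY2}, one can end the system on a timelike wall $B$ and fix the size of the wall
and its quasi-local energy $E$ \cite{BJ}. Svesko, Verheijden, Verlinde and Visser \cite{SVVV}
did so in semi-classical de Sitter Jackiw--Teitelboim (JT) gravity, building on
\cite{PSSV1,PSSV2}. Their central result is that the generalized entropy is stationary in the
microcanonical ensemble,
\beq \delta \Sgen=0\;,\label{eq:stat}\eeq
for first-order variations about the Bunch--Davies state. They also identified $\Sgen$ in that
state with minus an on-shell microcanonical action. The analog of \eqref{eq:stat} in higher
dimensions was obtained in \cite{BJSV}.

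Stationarity leaves open whether the entropy is maximal, and the question is not idle, since
the region between the wall and the cosmological horizon has negative heat capacity
\cite{SVVV}. The strongest general answer comes from operator algebras. Chandrasekaran, Longo,
Penington and Witten \cite{CLPW} showed that empty de Sitter space maximizes the entropy of the
static patch in the limit $G\to0$, where backreaction is a linear perturbation (see also
\cite{JSS}). At finite backreaction there are bounds which assume a classical energy condition
or the covariant entropy bound \cite{Maeda,Bousso}, and there are counterexamples in flux
compactifications \cite{BDM}. Work on de Sitter walls with quantum matter has concentrated on
vacuum or thermal states and on particular families of Euclidean geometries
\cite{Batra,ASV,Rusalev,BBLST}.

In this article we treat arbitrary states at finite backreaction. The matter is any unitary
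two-dimensional conformal field theory (CFT) of central charge $c$ which reflects off the
wall, the wall is dynamical, and no energy condition is assumed. Our starting point is the
identity, cf.\ Eq.~\eqref{eq:identity},
\beq \Sgen=-I^{\text{mc}}_{\text{E}}[N]-\Srel(\rho\Vert\sigma_N)\;.\label{eq:introid}\eeq
Here $\rho$ is the state of the matter, $N$ is a freely chosen lapse function,
$I^{\text{mc}}_{\text{E}}[N]$ is the off-shell microcanonical action of the Euclidean disk with
this lapse, and $\sigma_N$ is the state prepared on that disk. We use it to prove,
cf.\ Eq.~\eqref{eq:main},
\beq \Sgen(X)\leq \Smc(E,\phi_B)\;,\label{eq:intromain}\eeq
where $\Smc$ is the entropy of a static cosmological patch with the same energy and the same
value $\phi_B$ of the dilaton at the wall. The point $X$ which bounds the region need not be
extremal. It may be any point that can exchange signals with the wall, or any point on a slice
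of time symmetry, provided the dilaton does not drop below $\phi_B$ along the way. Equality
forces the solution to be the equilibrium one and $X$ to be its bifurcation point. Thus both
the state and the location of the quantum extremal surface (QES) follow from a single
maximization.

The bound requires the wall to lie outside the quantum-corrected Nariai radius. In JT gravity
this means $\phi_B>Gc/3$, and no lower threshold works for all energies. For $\phi_B\leq0$,
which includes the half reduction model of \cite{SVVV}, the failure is complete. At each $E>0$
we construct solutions with a QES of arbitrarily large entropy. These are semi-classical de
Sitter relatives of the ``monsters'' of \cite{SWZ,HR}. We also show that in weakly coupled JT
gravity such surfaces cannot exchange signals with the wall.

The use of relative entropy to bound entropy by energy is due to Casini \cite{Casini}.
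Optimizing such a bound by matching the stress tensor of the reference state appears in
\cite{LRSV}, and the description of conformally transformed vacua by Hill's equation is
standard \cite{SY,EGSS}. To our knowledge, the new elements are the concavity equation
\eqref{eq:concave} which these tools imply in gravity, the solution of the resulting
variational problem, and the role of the Nariai radius.

The article is organized as follows. Section \ref{sec:walls} introduces the wall, its conserved
energy and the equilibrium solutions. Section \ref{sec:entropy} derives \eqref{eq:introid}. In
Section \ref{sec:max} we prove \eqref{eq:intromain}, first for JT gravity and then for general
dilaton potentials, and describe how it fails. Two technical steps are placed in appendices.
Appendix \ref{app:exist} shows that the variational problem has a maximizer, and Appendix
\ref{app:germ} shows that our counterexamples solve the time-dependent field equations.

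\section{York walls in semi-classical de Sitter gravity}\label{sec:walls}

\subsection{Dilaton gravity with a reflecting boundary}

Consider the action
\beq I=\frac{1}{16\pi G}\int d^2x\sqrt{-g}\,\big[(\phi_0+\phi)R-2v(\phi)\big]
+\frac{1}{8\pi G}\int_B d\tau\,(\phi_0+\phi)K+I_{\text{CFT}}\;,\label{eq:action}\eeq
with a smooth potential $v$. We set the de Sitter length to one. JT gravity has $v=\phi$. The
spherical reduction of $d$-dimensional Einstein gravity with $\Lambda>0$, before any
near-Nariai expansion, has $\phi_0=0$ and (see Appendix A of \cite{SVVV})
\beq v(\phi)=\frac{d-2}{2}\left(\phi^{1/(d-2)}-\phi^{-1/(d-2)}\right)\;,\qquad d\geq4\;,
\label{eq:sds}\eeq
where $\phi$ is the area of the transverse sphere in units of the Nariai area. As in
\cite{SVVV}, the CFT is coupled minimally to the two-dimensional metric. The field equations
are
\beq (g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\phi+g_{\mu\nu}v=8\pi G\,T_{\mu\nu}\;,\qquad
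R=2v_\phi\;,\label{eq:eom}\eeq
where $v_\phi=dv/d\phi$ and $T_{\mu\nu}$ is an expectation value. The strength of quantum
effects is measured by
\beq k\equiv\frac{2Gc}{3}\;,\eeq
and we never expand in $k$ unless we say so.

In the conformal gauge $ds^2=-e^{2\omega}dx^+dx^-$, with $x^\pm=t\pm x$, the trace anomaly
$T^\mu{}_\mu=cR/24\pi$ and conservation imply \cite{CF}
\beq T_{\pm\pm}=\mathcal T_\pm(x^\pm)+\frac{c}{12\pi}\big[\partial_\pm^2\omega
-(\partial_\pm\omega)^2\big]\;,\qquad T_{+-}=-\frac{c}{12\pi}\partial_+\partial_-\omega\;.
\label{eq:T}\eeq
The normal-ordered stress tensors $\mathcal T_\pm$ depend on the state. The trace of
\eqref{eq:eom} is $\Box\phi+2v=kv_\phi$, so there is a solution with constant dilaton
$\phi_{\text N}$ when
\beq v(\phi_{\text N})=\frac k2\,v_\phi(\phi_{\text N})\;.\label{eq:nariai}\eeq
We call this the quantum-corrected Nariai value. In JT gravity $\phi_{\text N}=k/2=Gc/3$. The
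classical Nariai value is the zero of $v$.

On the wall we impose $\phi=\phi_B$ and a conformal boundary condition for the matter. In
coordinates where the wall sits at $x=0$ the latter gives $\mathcal T_+(t)=\mathcal T_-(t)$.
The trajectory of the wall is not prescribed, but follows from the field equations, as in the
moving mirror models of \cite{CV,FLZ}.

\subsection{Quasi-local energy}

Let $u^\mu$ be the unit tangent to $B$ and $n^\mu$ the unit normal pointing \emph{into} the
system. Define the acceleration $a$ and the normal derivative $p$ by
\beq u^\nu\nabla_\nu u^\mu=a\,n^\mu\;,\qquad p=n^\mu\nabla_\mu\phi\;.\eeq
Choose $t$ to be proper time on the wall, so that $\omega=0$ and $\partial_x\omega=a$ there.
Then \eqref{eq:T} gives $T_{un}=T_{++}-T_{--}=c\,\dot a/12\pi$. Since $\phi$ is constant along
$B$, the $un$ and $nn$ components of \eqref{eq:eom} become
\beq \dot p=-k\,\dot a\;,\qquad a\,p+v(\phi_B)=8\pi G\,T_{nn}\;.\label{eq:wall}\eeq
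Hence the quasi-local energy
\beq E=\frac{P}{8\pi G}\;,\qquad P\equiv p+ka\;,\label{eq:E}\eeq
is conserved in every state. The first term is the Brown--York energy and the second is due to
the boundary anomaly. Their sum is the quantity $E_\phi+E_\chi$ of \cite{SVVV}, evaluated with
the boundary condition that follows from varying the auxiliary Polyakov field freely. Below we
fix only $E$ and $\phi_B$.

\subsection{Cuts and generalized entropy}\label{sec:cuts}

A point $X$ and a spacelike segment $\Sigma$ from $B$ to $X$ define a subsystem with
generalized entropy
\beq \Sgen(X)=\frac{\phi_0+\phi(X)}{4G}+S(\rho)\;,\eeq
where $\rho$ is the state of the matter on $\Sigma$ and $S$ is its von Neumann entropy,
regulated by a proper cutoff $\delta$ at $X$. Since the wall reflects, the result depends only
on $X$. We allow any pure or mixed state for which $T_{\mu\nu}$ is smooth and the renormalized
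entropy is finite and continuous in $X$ away from the wall.

Some restriction on $X$ is needed, because even in empty de Sitter space the dilaton grows
without bound towards $\mathcal I^+$. We call $X$ a \emph{cut} if $\Sigma$ can be chosen to be
a geodesic which meets $B$ orthogonally, and we denote its length by $\ell$. Every point on a
slice of time symmetry is a cut. So is every point of the \emph{causal patch}, by which we
mean that both null rays directed from $X$ towards the wall end on it. Indeed, in a globally
hyperbolic solution these rays and $B$ bound a compact triangle. After the replacement $g\to-g$
the wall is spacelike and $X$ lies in its domain of dependence. There is then a curve of
maximal length from $B$ to $X$, and it is a geodesic normal to $B$ with no focal point before
$X$ (Theorem 14.44 of \cite{ONeill}).

A cut belongs to the \emph{cosmological system} if
\beq \phi\geq\phi_B\quad\text{on }\Sigma\;.\label{eq:cosmo}\eeq
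In the higher-dimensional picture this says that the wall is a smallest sphere on $\Sigma$. The
dilaton need not be monotonic, and the slice need not be time symmetric.

From now on $x\in[0,\ell]$ is the proper distance from the wall along $\Sigma$, and a prime
denotes $d/dx$. Choose null coordinates with $x^\pm=\pm x$ on $\Sigma$. Then $\omega=0$ on
$\Sigma$, and also $\partial_t\omega=0$ because $\Sigma$ is a geodesic. The anomalous terms in
\eqref{eq:T} therefore cancel in the energy density,
\beq T_{tt}=\mathcal T_+(x)+\mathcal T_-(-x)\equiv\frac{c}{6\pi}\,U(x)\;,\eeq
and the Hamiltonian constraint reads
\beq \phi''+v(\phi)=-2k\,U\;,\qquad \phi(0)=\phi_B\;,\qquad\phi'(0)=P-ka\;.
\label{eq:constraint}\eeq
No time derivatives appear. This is why arbitrary dynamical solutions can be analyzed with
ordinary differential equations.

\subsection{Equilibrium solutions}

By a \emph{lapse} we mean a smooth function $N$ on $[0,\ell]$ with
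\beq N>0\ \text{ on }[0,\ell)\;,\qquad N(\ell)=0\;,\qquad N'(\ell)=-1\;.\eeq
The static metric $-N^2dt^2+dx^2$ has a horizon at $x=\ell$ with unit surface gravity. In the
Hartle--Hawking state $\mathcal T_\pm=c/48\pi$ in the coordinates $t\pm x_*$, where
$x_*=\int_0^x dx/N$. From \eqref{eq:T}, the energy density and the acceleration of the wall are
given by
\beq U_N=\frac{N''}{2N}+\frac{1-N'^2}{4N^2}\;,\qquad a_N=\frac{N'(0)}{N(0)}\;,
\label{eq:UN}\eeq
and the pressure is $c(1-N'^2)/(24\pi N^2)$. An \emph{equilibrium} is a solution of
\eqref{eq:eom} of this form. It obeys \eqref{eq:constraint} with $U=U_N$ and $a=a_N$, together
with
\beq N''+v_\phi N=0\;,\qquad N'\phi'+Nv=\frac k2\,\frac{1-N'^2}{N}\;.\label{eq:static}\eeq
Its inverse Tolman temperature is $\beta=2\pi N(0)$.

\section{Generalized entropy away from equilibrium}\label{sec:entropy}

\subsection{Reference states}

We use two standard facts about a CFT on a half line. In the vacuum, the interval $[0,b]$ has
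entropy $\frac c6\log(2b/\delta)+\log g_B$, where $g_B$ depends only on the boundary condition
\cite{CC}. Its modular Hamiltonian is
$2\pi\int_0^b\frac{b^2-x^2}{2b}\,T_{tt}\,dx$ up to a constant \cite{CT}.

To transport these facts to $\Sigma$, combine $\mathcal T_\pm$ into one function
$\mathcal T(\xi)$ on $(-\ell,\ell)$, with $\xi=x^+$ for $\xi>0$ and $\xi=x^-$ for $\xi<0$. Each
value of $\xi$ labels a ray which meets the wall at some proper time $\tau$. Near $\Sigma$ the
wall follows $x^\pm=\tau\pm a\tau^2/2+\dots$, so $\ddot\xi/\dot\xi$ jumps by $2a$ at $\tau=0$.
The normal-ordered stress tensor in the coordinate $\tau$,
$\dot\xi^2\mathcal T(\xi)-\frac{c}{24\pi}\{\xi,\tau\}$, is regular. Consequently
$\mathcal T(\xi)$ contains a contact term, and
\beq \frac12\big[\mathcal T(\xi)+\mathcal T(-\xi)\big]
=\frac{c}{12\pi}\big[U(|\xi|)+a\,\delta(\xi)\big]\;.\label{eq:even}\eeq
The contact term is the boundary contribution to \eqref{eq:E}.

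Given any pair $(U,a)$, let $y_1$ and $y_2$ solve Hill's equation
\beq y''=Uy\;,\qquad y_1(0)=0\;,\quad y_1'(0)=1\;,\quad y_2(0)=1\;,\quad y_2'(0)=\frac a2\;.
\label{eq:hill}\eeq
Suppose that $y_2>0$ on $[0,\ell]$. Then $F=y_1/y_2$ has $F'=1/y_2^2>0$, and we extend it to an
odd function of $\xi$. Let $\sigma$ be the pullback of the half-line vacuum by $F$. Its stress
tensor $-\frac{c}{24\pi}\{F,\xi\}$ equals the right-hand side of \eqref{eq:even}. Its entropy
on $\Sigma$ is
\beq S(\sigma)=\frac c6\log\frac{2F(\ell)}{\delta\,F'(\ell)}+\log g_B
=\frac c6\log\frac{2w(\ell)}{\delta}+\log g_B\;,\qquad w\equiv y_1y_2\;,\label{eq:Ssigma}\eeq
and its modular Hamiltonian is, up to a constant,
\beq \mathcal K=2\pi\int_{-\ell}^{\ell}N(|\xi|)\,\mathcal T(\xi)\,d\xi\;,\qquad
N=\frac{F(\ell)^2-F^2}{2F(\ell)F'}\;.\label{eq:K}\eeq
This weight $N$ is a lapse. Conversely, every lapse arises in this way from the pair
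$(U_N,a_N)$ in \eqref{eq:UN}, as one checks by substituting
\beq y_1=2\sqrt{N(0)N}\,\sinh\frac{x_*}{2}\;,\qquad
y_2=\sqrt{\frac{N}{N(0)}}\,\cosh\frac{x_*}{2}\;,\qquad w=N\sinh x_*\;.\label{eq:yN}\eeq
We may therefore label the reference states by lapses. We write them as $\sigma_N$, and set
$w_N=w(\ell)$. The state $\sigma_N$ is the Hartle--Hawking state of the static metric with
lapse $N$. That metric need have nothing to do with the actual spacetime.

\subsection{Entropy from the off-shell microcanonical action}

For any state $\rho$, the relative entropy
$\Srel(\rho\Vert\sigma_N)=\Delta\langle\mathcal K\rangle-\Delta S$ is non-negative, and it
vanishes only if $\rho=\sigma_N$. Let $(U,a)$ describe $\rho$. Since the weight in \eqref{eq:K}
is even, \eqref{eq:even} gives
\beq 4G\,\Delta\langle\mathcal K\rangle=2k\int_0^\ell N(U-U_N)\,dx+kN(0)(a-a_N)\;.
\label{eq:dK}\eeq
Now eliminate $U$ with the constraint \eqref{eq:constraint} and integrate by parts,
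\beq 2k\int_0^\ell NU\,dx+kN(0)a=N(0)P+\int_0^\ell(N'\phi'-Nv)\,dx\;.\eeq
The acceleration has combined with $p$ into the conserved energy. Inserting \eqref{eq:UN} and
\eqref{eq:Ssigma}, we obtain
\beq \Sgen(X)=S_0+\frac{\mathcal F[N]}{4G}-\Srel(\rho\Vert\sigma_N)\;,\label{eq:identity}\eeq
where $S_0=\frac{\phi_0}{4G}+\frac c6\log\frac2\delta+\log g_B$ is independent of the state and
\begin{align}
\mathcal F[N]&=N(0)P+\phi(\ell)+\int_0^\ell(N'\phi'-Nv)\,dx+\mathcal A[N]\;,\label{eq:F}\\
\mathcal A[N]&=k\log w_N+k-\frac k2\int_0^\ell\frac{1-N'^2}{N}\,dx\;.\label{eq:A}
\end{align}
Equation \eqref{eq:identity} holds for every solution, every cut and every
lapse.\footnote{If $a_N\neq a$, the map $F$ has a jump in its second derivative with respect to
proper time on the wall. One may then regard $N$ as a limit of lapses with $a_N=a$, which differ
from it in a thin layer. Since $\mathcal F$ contains only first derivatives of $N$, it converges
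in this limit. For the same reason the inequality $\Sgen\leq S_0+\mathcal F[N]/4G$ extends to
continuous, piecewise smooth $N$. The lapse used in Section \ref{sec:optimal} has $a_N=a$.}

The terms in $\mathcal F$ have a Euclidean meaning. On the disk $N^2dt_{\text E}^2+dx^2$ with
$t_{\text E}\sim t_{\text E}+2\pi$ one has $\sqrt g\,R=-2N''$, and $NK=-N'(0)$ at the boundary.
The gravitational part of the Euclidean action is therefore
$-[\phi_0+\phi(\ell)+\int(N'\phi'-Nv)dx]/4G$. The matter partition function obeys
$\log Z=S(\sigma_N)-\langle\mathcal K\rangle_{\sigma_N}$, which is $\mathcal A/4G$ plus the
remaining constants in $S_0$. Finally, $N(0)P/4G=\beta E$. Hence
$S_0+\mathcal F/4G=\beta E-I^{\text{can}}_{\text E}=-I^{\text{mc}}_{\text E}$, where
$I^{\text{mc}}_{\text E}$ is the microcanonical action \cite{BY2} evaluated off shell. This is
\eqref{eq:introid}. In equilibrium, with $N$ the Killing lapse, the relative entropy vanishes
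and we recover the relation $I^{\text{mc}}_{\text E}=-\Sgen$.

\subsection{The optimal lapse and concavity}\label{sec:optimal}

Let us now build the reference state from the pair $(U,a)$ of $\rho$ itself, so that
\eqref{eq:dK} vanishes. We must check that $y_2>0$ on $[0,\ell]$. Suppose it had a first zero
at $x_0\leq\ell$. For each $x<x_0$, positivity of relative entropy on the interval $[0,x]$
bounds the entropy of $\rho$ there by $\frac c6\log(2w(x)/\delta)+\log g_B$. This tends to
$-\infty$ as $x\to x_0$, which contradicts continuity of the entropy. So $\sigma$ exists, and
\beq \Sgen(X)=S_0+\frac{\Psi(\ell)}{4G}-\Srel(\rho\Vert\sigma)\;,\qquad
\Psi\equiv\phi+k\eta\;,\qquad\eta\equiv\log w\;.\label{eq:envelope}\eeq

The function $\Psi$ obeys a simple equation. The logarithmic derivatives $z_i=y_i'/y_i$ satisfy
$z_i'=U-z_i^2$, with $z_1+z_2=\eta'$ and $z_1-z_2=e^{-\eta}$. Thus
$\eta''=2U-\frac12(\eta'^2+e^{-2\eta})$. When we add this to the constraint
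\eqref{eq:constraint} the energy density cancels, leaving
\beq \Psi''=-v(\phi)-\frac k2\left(\eta'^2+e^{-2\eta}\right)\;.\label{eq:concave}\eeq
Wherever $v\geq0$, the function $\Psi$ is strictly concave, however negative the energy density
may be.

To impose the boundary data we separate the singularity of $\eta$ at the wall. Write
$\eta=\log x+h$, so that $h(0)=0$ and $h'(0)=a/2$. Then
\beq \eta'^2+e^{-2\eta}=\frac{2}{x^2}+2\Big(\frac hx\Big)'+\mathcal E[h]\;,\qquad
\mathcal E[h]\equiv h'^2+\frac{e^{-2h}-1+2h}{x^2}\geq0\;.\eeq
The combination $q\equiv\Psi'-k(1-h)/x=\phi'+kh'+kh/x$ equals $p+ka=P$ at the wall, and
\eqref{eq:concave} becomes
\beq q'=-v(\phi)-\frac k2\,\mathcal E[h]\;,\qquad q(0)=P\;.\label{eq:q}\eeq
The acceleration has dropped out. At fixed $(E,\phi_B)$, the value of $\Psi(\ell)$ is
determined by the length $\ell$ and the single function $h$.

\section{Maximal entropy in the microcanonical ensemble}\label{sec:max}

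\subsection{JT gravity}\label{sec:JT}

For $v=\phi$ everything can be done in closed form. An integration by parts in \eqref{eq:F}
gives
\beq \mathcal F[N]=N(0)P+\phi_B\Big(1-\int_0^\ell N\,dx\Big)+\mathcal A[N]
-\int_0^\ell(N''+N)(\phi-\phi_B)\,dx\;.\label{eq:FJT}\eeq
If $\ell<\pi$ we may take $N=\sin(\ell-x)$, for which the last term vanishes and
$w_N=\tan(\ell/2)$. Hence
\beq \Sgen(X)=S_0+\frac{f(\ell)}{4G}-\Srel(\rho\Vert\sigma_N)\;,\label{eq:JTid}\eeq
where
\beq f(\theta)=P\sin\theta+\Big(\phi_B+\frac k2\Big)\cos\theta+\frac k2
+k\log\tan\frac\theta2\;.\label{eq:f}\eeq
Note that \eqref{eq:JTid} does not use the condition \eqref{eq:cosmo}. With
$b\equiv\phi_B-k/2$, we have
\beq f'(\theta)=\sin\theta\,\big(k\cot^2\theta+P\cot\theta-b\big)\;,\eeq
so the critical points of $f$ are
\beq \cot\theta_\pm=\frac{-P\pm\sqrt{P^2+4kb}}{2k}\;,\qquad
f''(\theta_\pm)=\mp\frac{\sqrt{P^2+4kb}}{\sin\theta_\pm}\;.\label{eq:roots}\eeq
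These are precisely the equilibria. Indeed, the solutions of \eqref{eq:static} are
$N=\sin(\theta-x)$ and $\phi=\frac k2+\phi_r\cos(\theta-x)$ with $\ell=\theta<\pi$. The wall
conditions read $b=\phi_r\cos\theta$ and $P=\phi_r\sin\theta-k\cot\theta$, and eliminating
$\phi_r$ gives $f'(\theta)=0$.

Longer slices need another lapse. For $\pi/2\leq\theta<\pi$ and $\ell\geq\theta$, take
$N=\sin\theta$ on $[0,\ell-\theta]$ and $N=\sin(\ell-x)$ on the rest. Then $N''+N\geq0$ as a
measure, so \eqref{eq:cosmo} makes the last term of \eqref{eq:FJT} non-positive. The constant
piece adds $(\ell-\theta)/\sin\theta$ both to $\log w_N$ and to the integral in \eqref{eq:A}.
Therefore
\beq 4G(\Sgen-S_0)\leq f(\theta)+(\ell-\theta)\Big(\frac{k}{2\sin\theta}
-\phi_B\sin\theta\Big)\;.\label{eq:long}\eeq

Suppose now that $b>0$. Then $\theta_+<\pi/2<\theta_-$ for every $P$, and $\theta_+$ is the
unique maximum of $f$ on $(0,\pi/2]$. For $\ell>\pi/2$, the choice $\theta=\pi/2$ in
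\eqref{eq:long} gives the smaller bound $f(\pi/2)-b(\ell-\pi/2)$. We conclude that for
$\phi_B>Gc/3$ every cut of the cosmological system obeys
\beq \Sgen(X)\leq \Smc=S_0+\frac{1}{4G}\left(\frac k2+\frac{b}{\cos\theta_+}\right)
+\frac c6\log\tan\frac{\theta_+}{2}\;.\label{eq:JTmax}\eeq
The equilibrium at $\theta_+$ saturates this bound. It has
$p=\frac12(P+\sqrt{P^2+4kb})>0$, so its dilaton increases from the wall to the horizon. The one
at $\theta_-$ has $p<0$ and is the black hole system. For $k\to0$ and $P>0$ the term in
parentheses tends to $\sqrt{P^2+\phi_B^2}=\phi_r$, which is the classical horizon value.

\paragraph{Heat capacity.} Along either branch $\beta=2\pi\sin\theta$, and differentiating
$f'=0$ at fixed $\phi_B$ gives $d\theta/dP=-\cos\theta/f''$. The heat capacity is then
\beq C=-\beta^2\frac{dE}{d\beta}=\frac{\tan^2\theta}{4G}\,f''(\theta)\;.\label{eq:C}\eeq
For $k\to0$ this reproduces the classical heat capacities of \cite{SVVV}. By \eqref{eq:JTid},
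an equilibrium with $C<0$ is a strict local maximum of $\Sgen$. The black hole system, which
has $C>0$, behaves differently. At fixed $\ell$ it maximizes the entropy over states. However,
\eqref{eq:concave} gives $\Psi''(\ell)=-\phi(\ell)-k/(2w_N^2)$, which is positive in the
semi-classical regime, so moving the cut increases the entropy. The stationary point
\eqref{eq:stat} is then a saddle.

\subsection{General dilaton potentials}\label{sec:general}

For a nonlinear potential the curvature depends on the state, and no fixed lapse removes the
dilaton from $\mathcal F$. We instead maximize $\Psi(\ell)$ directly. Assume that $v_\phi$ is
bounded on $[\phi_B,\infty)$ and that
\beq \inf_{\phi\geq\phi_B}v>\frac k2\,\lambda\;,\qquad
\lambda\equiv\max\Big(0,\ \sup_{\phi\geq\phi_B}v_\phi\Big)\;.\label{eq:H}\eeq
The JT potential and the potentials \eqref{eq:sds} are increasing and concave. For them
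\eqref{eq:H} reads $v(\phi_B)>\frac k2v_\phi(\phi_B)$, which is the same as
$\phi_B>\phi_{\text N}$.

We will show the following.

\medskip
\noindent\emph{Suppose \eqref{eq:H} holds. For every $E$ there is an equilibrium with data
$(E,\phi_B)$ and $\phi\geq\phi_B$, and among these there is one of largest entropy
$\Smc(E,\phi_B)$. Every cut of the cosmological system, in every solution with the same data,
obeys}
\beq \Sgen(X)\leq \Smc(E,\phi_B)-\Srel(\rho\Vert\sigma)\;,\label{eq:main}\eeq
\emph{with $\sigma$ as in \eqref{eq:envelope}. Moreover, $\Sgen(X)=\Smc$ if and only if the
data on $\Sigma$ are those of such an equilibrium of largest entropy, with $X$ its bifurcation
point.}

\paragraph{An enlarged problem.} We first drop the condition \eqref{eq:cosmo}. To do so,
replace $v$ below $\phi_B$ by a $C^1$ extension whose slope goes to zero over a short interval.
Since \eqref{eq:H} is strict, we can arrange that $v_\phi\leq\lambda$ and $\inf v>k\lambda/2$ on
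the whole real line. We keep the name $v$ for the extension. Next we allow any $h$ in the
Sobolev space $H^1(0,\ell)$ with $h(0)=0$. We also add to \eqref{eq:q} a finite non-negative
measure $\mu$ on $[0,\ell)$, which represents energy that carries no entropy. Integrating twice,
\beq \Psi(x)=\phi_B+k\log x+Px-k\int_0^x\frac{h(s)}{s}\,ds
-\int_0^x(x-s)\Big[\Big(v(\phi)+\frac k2\mathcal E[h]\Big)ds+d\mu(s)\Big]\;,
\label{eq:volterra}\eeq
where $\phi=\Psi-k\log x-kh$. Equation \eqref{eq:concave} now holds with an extra term $-\mu$ on
the right. Each triple $(\ell,h,\mu)$ determines $\Psi$ uniquely, and each cut of the
cosmological system gives a triple with $\mu=0$. In Appendix \ref{app:exist} we prove that
$\Psi(\ell)$ attains a maximum over all triples. It remains to show that any maximizer is an
equilibrium with $\phi\geq\phi_B$.

\paragraph{First variation.} At a maximizer, define $N$ by
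\beq N''+v_\phi(\phi)N=0\;,\qquad N(\ell)=0\;,\qquad N'(\ell)=-1\;.\label{eq:adjoint}\eeq
Vary $\mu$, and vary $h$ by a smooth function $\delta\eta$ of compact support in $(0,\ell)$. The
linearized equation is
\beq \delta\Psi''+v_\phi\,\delta\Psi=k\,(v_\phi+e^{-2\eta})\,\delta\eta-k\,\eta'\delta\eta'
-\delta\mu\;,\eeq
with vanishing initial data. Green's identity gives
\beq \delta\Psi(\ell)=k\int_0^\ell N\big[(v_\phi+e^{-2\eta})\,\delta\eta
-\eta'\delta\eta'\big]dx-\int_{[0,\ell)} N\,d(\delta\mu)\;.\label{eq:var}\eeq
We may add a point mass to $\mu$ anywhere, so $N\geq0$. A nontrivial solution of
\eqref{eq:adjoint} has no double zero, so $N>0$ on $(0,\ell)$. We may also scale $\mu$ down, so
$\int N\,d\mu=0$. Hence $\mu$ vanishes on $(0,\ell)$, and it can have a point mass at $x=0$ only
if $N(0)=0$. The variation of $\eta$ gives
\beq (N\eta')'+N\,(v_\phi+e^{-2\eta})=0\;.\label{eq:EL}\eeq
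In particular $\eta$ and $\Psi$ are $C^2$ on $(0,\ell)$, and $N\eta'$ has a limit at $\ell$.
This limit is zero, since otherwise $\eta'$ would not be square integrable there. Integrating
\eqref{eq:EL} then gives $N\eta'=O((\ell-x)^2)$, so $\eta'(\ell)=0$. Finally, we may shorten the
interval, or lengthen it with $h$ held constant, so $\Psi'(\ell)=0$.

\paragraph{Two first integrals.} Let $A=N\eta'-N'$. By \eqref{eq:adjoint} and \eqref{eq:EL},
$A'=-Ne^{-2\eta}$. Direct differentiation, using also \eqref{eq:concave}, shows that the
left-hand sides of
\begin{align}
A^2-N^2e^{-2\eta}&=1\;,\label{eq:I1}\\
N'\Psi'+Nv+\frac k2N\big(e^{-2\eta}-\eta'^2\big)&=0\label{eq:I2}
\end{align}
are constant on $(0,\ell)$. The stated values follow by letting $x\to\ell$. Substituting
$\Psi'=\phi'+k\eta'$ in \eqref{eq:I2}, and eliminating $e^{-2\eta}$ with \eqref{eq:I1}, we find
\beq N'\phi'=-N\left(v-\frac k2\,\frac{1-N'^2}{N^2}\right)\;.\label{eq:radial}\eeq
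Thus the maximizer obeys both static equations \eqref{eq:static}, with the auxiliary function
$N$ as its lapse.

\paragraph{The dilaton increases.} Let $(x_1,\ell)$ be the largest interval on which $N'<0$.
There
\beq \big(1-N'^2-\lambda N^2\big)'=2NN'(v_\phi-\lambda)\geq0\;,\eeq
and the bracket vanishes at $\ell$. So $(1-N'^2)/N^2\leq\lambda$, and \eqref{eq:radial} gives
\beq N'\phi'\leq-N\Big(\inf v-\frac k2\lambda\Big)<0\;.\eeq
If $x_1>0$ we would have $N'(x_1)=0$ and $N(x_1)>0$, which contradicts this inequality.
Therefore $N'<0$ and $\phi'>0$ on all of $(0,\ell)$. It follows that $N(0)>0$, so $\mu=0$. It
also follows that $\phi\geq\phi_B$, so the extension of $v$ plays no role.

\paragraph{The state and the energy.} Since $A(\ell)=1$ and $A'<0$, we can solve \eqref{eq:I1}
by $A=\coth z$ and $Ne^{-\eta}=1/\sinh z$ with $z>0$. The equation for $A'$ becomes $z'=1/N$,
and $z\to0$ at the wall because $e^\eta\to0$ there. Hence $z=x_*$ and $w=N\sinh x_*$. By
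\eqref{eq:yN}, this is the function $w$ of the Hartle--Hawking state $\sigma_N$. Equation
\eqref{eq:concave} is then equivalent to the constraint \eqref{eq:constraint} with $U=U_N$.
Expanding at the wall gives $h'(0)=a_N/2$, so $q(0)=P$ says that $\phi'(0)+ka_N=P$. The
maximizer is therefore an equilibrium with the prescribed energy.

Every equilibrium with $\phi\geq\phi_B$ is itself a competitor, and has $\Srel=0$. The maximum
of $S_0+\Psi(\ell)/4G$ is thus $\Smc$, and \eqref{eq:envelope} yields \eqref{eq:main}. If
$\Sgen=\Smc$, then $\rho=\sigma$ and $(\ell,h,0)$ is a maximizer. So the state and the dilaton
on $\Sigma$ are those of an equilibrium. The state $\sigma$ carries no energy flux, and the
momentum constraint then makes $\partial_t\phi$ constant along $\Sigma$. This constant vanishes
at the wall, which completes the proof.

\subsection{Walls inside the Nariai radius}\label{sec:fail}

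Some condition like \eqref{eq:H} is necessary. Suppose that $v(\phi_B)\leq0$, that
$v(\phi_1)>0$ for some $\phi_1>\phi_B$, and that $E>0$. This covers $\phi_B\leq0$ in JT gravity
and $\phi_B\leq1$ in \eqref{eq:sds}. We will show that $\Sgen$ is unbounded, even when $X$ is
required to be a QES.

We construct time-symmetric data with $a=0$ and $p=P$. The idea is to choose $\phi(x)$ and read
off $U$ from \eqref{eq:constraint}. Appendix \ref{app:germ} provides a static solution
$\phi_{\text s}(x)=\phi_B+Px+\dots$ near the wall. Let $\chi\geq0$ be a smooth cutoff which
equals one on $[0,\frac12]$ and vanishes beyond $1$. For small $\epsilon$ and large $D$, set
\beq \phi(x)=\phi_B+\chi(x/\epsilon)\,\big(\phi_{\text s}(x)-\phi_B\big)\;,\qquad
0\leq x\leq D\;.\eeq
On $[D,D+1]$ let $\phi$ rise smoothly to $\phi_1$, and keep it constant afterwards. Then
\eqref{eq:cosmo} holds everywhere.

The quantity $Z=y_2'/y_2+\phi'/2k$ obeys
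\beq Z'=-\frac{v(\phi)}{2k}-\Big(Z-\frac{\phi'}{2k}\Big)^2\;,\qquad Z(0)=\frac{P}{2k}\;.\eeq
On $[0,\epsilon]$ both $\phi$ and $\phi'$ are bounded uniformly in $\epsilon$. So $y_2$ stays
positive there, and $y_2'(\epsilon)/y_2(\epsilon)=P/2k+O(\epsilon)$. We fix $\epsilon$ so that
this is positive. On $[\epsilon,D]$ we have $U=m^2\equiv-v(\phi_B)/2k\geq0$. Hence $y_2$ grows
like $e^{mx}$, or linearly if $m=0$, and $w=Fy_2^2\geq F(\epsilon)y_2^2$. Beyond $D+1$ the
function $U$ is a negative constant, so $y_2$ has a first zero at some $x_0>D$.

Take the matter to be in the pullback of the half-line vacuum by $F$, on $[0,x_0)$. This state
has the required energy density and no flux, so the constraints hold. Every cut on the slice has
$\Sgen=S_0+\Psi/4G$. Since $\Psi\to-\infty$ at both $0$ and $x_0$, it attains a maximum at an
interior point $X$. The time derivative of $\Sgen$ vanishes there by time symmetry, so $X$ is a
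QES. Like the cosmological horizon, it is a spatial maximum. Its entropy is at least that of the
cut at $x=D$, and so
\beq \Sgen(X)\geq\begin{cases}\dfrac c3\,mD+O(1)\;,& v(\phi_B)<0\;,\\[2mm]
\dfrac c3\log D+O(1)\;,& v(\phi_B)=0\;,\end{cases}\label{eq:unbounded}\eeq
as $D\to\infty$ at fixed $(E,\phi_B)$.

The mechanism is visible in \eqref{eq:constraint}. Inside the Nariai radius a throat of constant
area is supported by \emph{positive} energy, here radiation at temperature $m/\pi$. Lengthening
the throat adds entropy and does not change the energy measured at the wall. Outside the Nariai
radius such a throat needs negative energy, and \eqref{eq:concave} limits its length.

In JT gravity this leaves the narrow window $0<\phi_B\leq k/2$. There the entropy is bounded,
because the estimate in Appendix \ref{app:exist} needs only $\inf v>0$. However, if $b<0$ and
$0<P<2\sqrt{k|b|}$, then \eqref{eq:roots} shows that no equilibrium exists at all, whereas
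Appendix \ref{app:germ} still provides cuts obeying \eqref{eq:cosmo}. So the statement of
Section \ref{sec:general} fails at some energies for every $\phi_B<Gc/3$, and this threshold
cannot be lowered.

\subsection{The causal patch}\label{sec:causal}

The long throats of the previous subsection cannot exchange signals with the wall. In JT gravity
this observation can be turned into a bound which holds inside the Nariai radius. Along a
normal geodesic the relevant Jacobi field is $\cos x+a\sin x$, whose first zero lies before
$x=\pi$. By Section \ref{sec:cuts}, every point of the causal patch is therefore a cut with
$\ell<\pi$.

Let $b\leq0$ and $P>2\sqrt{k|b|}$, so that $\pi/2\leq\theta_+<\theta_-<\pi$. On $(0,\theta_-]$
the maximum of $f$ is at $\theta_+$, and \eqref{eq:JTid} applies. For $\theta_-<\ell<\pi$ we use
\eqref{eq:long} with $\theta=\theta_-$, noting that the coefficient of $\ell-\theta$ is
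non-negative. It follows that every cut with $\ell<\pi$ which obeys \eqref{eq:cosmo} satisfies
$\Sgen\leq S_0+f(\theta_+)/4G$, provided
\beq f(\theta_+)\geq f(\theta_-)+(\pi-\theta_-)\Big(\frac{k}{2\sin\theta_-}
-\phi_B\sin\theta_-\Big)\;.\label{eq:weak}\eeq
This is a condition of weak coupling. As $k\to0$ at fixed $P>0$ and $\phi_B\leq0$, we have
$\pi-\theta_-\sim k/P$. The right-hand side of \eqref{eq:weak} then tends to $|\phi_B|$, while
the left-hand side tends to $\sqrt{P^2+\phi_B^2}$. Thus, for any $\phi_B$ and any $E>0$ with
$P$ held fixed, the equilibrium cosmological horizon maximizes the entropy in the causal patch
once $Gc$ is small enough. By continuity, the bound extends to the parts of the event horizon
which bound that patch. This is a semi-classical counterpart of Bousso's proposal \cite{Bousso}
that it is the observable entropy which a positive cosmological constant limits.

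\section{Discussion}\label{sec:disc}

We have determined when the stationary point \eqref{eq:stat} is a maximum. Outside the
quantum-corrected Nariai radius, the static cosmological patch maximizes the generalized entropy
over all states and cuts of the cosmological system, at every energy. At or inside the classical
Nariai radius there is no maximum at any positive energy. Both statements are exact within the
semi-classical equations \eqref{eq:eom}. We close with some consequences and with the limits of
our analysis.

\paragraph{Ensembles.} Equation \eqref{eq:C} shows that in JT gravity the negative heat capacity
of the cosmological system and its maximality at fixed energy have the same origin, namely
$f''<0$. This agrees with the finding of \cite{BBLST}, from a constrained path integral in three
dimensions, that the de Sitter saddle is unstable in the canonical ensemble and stable in the
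microcanonical one. Our result adds that no state of the conformal matter, however far from
equilibrium, does better when \eqref{eq:H} holds.

\paragraph{Static patch holography.} If a quantum system on the wall has $e^{\Smc}$ states near
energy $E$, the entropy of any region it encodes should not exceed $\Smc$. For walls outside the
Nariai radius, \eqref{eq:main} shows that the semi-classical equations enforce this for all cuts
of the cosmological system. For walls inside, including the worldline limit, they do not. A
finite dual must then exclude the data of Section \ref{sec:fail}, or fail to encode their
throats. A different tension with unitarity, for walls close to the black hole horizon, was
noted in \cite{Rusalev}.

\paragraph{Other frames.} The absence of a kinetic term in \eqref{eq:action} is not essential.
Suppose we add $\mathcal Z(\phi)(\nabla\phi)^2$ inside the bracket, with $k\mathcal Z<1$. Under
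$g=e^{2\alpha(\phi)}\hat g$ the Weyl anomaly adds $k[\alpha\hat R+(\hat\nabla\alpha)^2]$ to the
bracket. The kinetic term disappears if $\mathcal Z+2\alpha_\phi+k\alpha_\phi^2=0$, leaving the
dilaton $\hat\phi=\phi+k\alpha$ and the potential $e^{2\alpha}v$. The generalized entropy is
unchanged and $E$ is rescaled by a constant. Our results then apply, with their hypotheses
imposed on the new potential.

\paragraph{Open problems.} We have shown that the maximizing equilibrium is unique only in JT
gravity, and the argument of Section \ref{sec:causal} is also restricted to that theory. We have
not found the exact maximum in the window $0<\phi_B<k/2$. Our regions are single intervals
attached to the wall, so we do not derive the island formula for regions at $\mathcal I^+$.
Finally, the potentials \eqref{eq:sds} describe spherically symmetric geometries with
two-dimensional conformal matter. To include the full higher-dimensional matter theory, one
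would need a replacement for the local modular Hamiltonians \eqref{eq:K}.

\appendix

\section{Existence of a maximizer}\label{app:exist}

Here $v$ is a $C^1$ function on the real line with bounded derivative and $v\geq v_0>0$. We
write $\Vert\cdot\Vert$ for the $L^2$ norm on $(0,\ell)$, and $|\mu|$ for the total mass of
$\mu$.

\paragraph{The problem is well defined.} For $h\in H^1$ with $h(0)=0$ we have
$|h(x)|\leq\sqrt x\,\Vert h'\Vert$. Hence $h/x$ is integrable and $h$ is bounded. It follows
that $0\leq e^{-2h}-1+2h\leq\text{const}\cdot h^2$, and Hardy's inequality
$\Vert h/x\Vert\leq2\Vert h'\Vert$ shows that $\mathcal E[h]$ is integrable. Equation
\eqref{eq:volterra} is then a Volterra equation for $\psi=\Psi-k\log x$ with a Lipschitz
nonlinearity, and it has a unique continuous solution. The solution on $[0,x]$ depends only on
the data on $[0,x)$.

\paragraph{A priori bounds.} The function $\Psi$ is concave and tends to $-\infty$ at the wall.
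By shortening the interval to end at the maximum of $\Psi$, we may assume that the left
derivative at $\ell$ is non-negative. Since $\Psi'=q+k(1-h)/x$, this gives
\beq v_0\ell+\frac k2\Vert h'\Vert^2+|\mu|\leq P+\frac k\ell+\frac{k|h(\ell)|}{\ell}\;.\eeq
Using $|h(\ell)|/\ell\leq\Vert h'\Vert/\sqrt\ell\leq\frac14\Vert h'\Vert^2+1/\ell$, we obtain
\beq v_0\ell+\frac k4\Vert h'\Vert^2+|\mu|\leq P+\frac{2k}{\ell}\;.\label{eq:apriori}\eeq
Therefore $\ell\leq\ell_{\max}$ and $\sqrt\ell\,\Vert h'\Vert\leq C_1$, with constants which
depend only on $P$, $k$ and $v_0$. The last integral in \eqref{eq:volterra} is non-negative, and
$|\int_0^\ell h/x\,dx|\leq2C_1$. Hence
\beq \Psi(\ell)\leq\phi_B+|P|\,\ell_{\max}+2kC_1+k\log\ell\;.\eeq
So $\Psi(\ell)$ is bounded above. Moreover, along a maximizing sequence
$(\ell_n,h_n,\mu_n)$ the lengths stay away from zero, and \eqref{eq:apriori} then bounds
$\Vert h_n'\Vert$ and $|\mu_n|$.

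\paragraph{Compactness.} Extend each $h_n$ by a constant, and each $\mu_n$ by zero, to
$[0,\ell_{\max}]$. The measures $\nu_n=\frac k2\mathcal E[h_n]\,dx+\mu_n$ have bounded mass.
Passing to a subsequence, we have $\ell_n\to\ell>0$, $h_n\to h$ weakly in $H^1$ and uniformly,
and $\nu_n\to\nu$ weakly as measures. For any continuous test function $\zeta\geq0$, the integral
$\int\zeta h'^2dx$ is weakly lower semicontinuous, and Fatou's lemma applies to the other term
of $\mathcal E$. Thus
\beq \mu\equiv\nu-\frac k2\,\mathcal E[h]\,dx\geq0\;.\eeq
This is the reason for including $\mu$ in the problem.

The source terms in \eqref{eq:volterra} are $\int_0^xh_n/s\,ds$ and $\int(x-s)_+\,d\nu_n(s)$.
They converge pointwise, the first by dominated convergence and the second because its kernel is
continuous. They are also equicontinuous, so they converge uniformly. By Gr\"onwall's
inequality, $\psi_n$ converges uniformly to the solution $\psi$ with data $(h,\mu)$. Hence
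$\Psi_n(\ell_n)\to\Psi(\ell)$, and the restriction of $(h,\mu)$ to $[0,\ell)$ is a maximizer.

\section{Time evolution of the long throats}\label{app:germ}

Initial data must be compatible with the wall equations \eqref{eq:wall}. We ensure this by making
them exactly static near the wall. Consider the metric $-N^2dt^2+dx^2$ with
$\mathcal T_\pm=c\,\varkappa/48\pi$ in the coordinates $t\pm x_*$, where $\varkappa$ is a real
constant of either sign. Two of the field equations are
\beq N''=-v_\phi N\;,\qquad
\phi''+v=-k\,\frac{N''}{N}-\frac k2\,\frac{\varkappa-N'^2}{N^2}\;.\eeq
They have a smooth local solution $(N_{\text s},\phi_{\text s})$ with $N(0)=1$, $N'(0)=0$,
$\phi(0)=\phi_B$ and $\phi'(0)=P$. The remaining equation is $\mathcal C=0$, where
\beq \mathcal C=NN'\phi'+N^2v-\frac k2\big(\varkappa-N'^2\big)\;.\eeq
The first two equations imply $\mathcal C'=(N'/N)\,\mathcal C$. So the choice
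$\varkappa=2v(\phi_B)/k$, which makes $\mathcal C(0)=0$, gives a static solution near the wall
with $a=0$ and energy $E$. For $P>0$ it has $\phi\geq\phi_B$ on a short interval. The stress
tensor is realized there by the pullback state of Section \ref{sec:entropy}.

The data of Section \ref{sec:fail} agree with this solution on $[0,\epsilon/2]$. In the region
determined by that interval and the wall, the evolution is the static solution itself, and it
satisfies all boundary conditions. Away from the wall we use the conformal gauge of Section
\ref{sec:cuts}. The equations
\beq \Box\phi+2v=k\,v_\phi\;,\qquad R=2v_\phi\eeq
form a semilinear hyperbolic system for $(\phi,\omega)$, with smooth initial data $\phi(x)$ and
$\partial_t\phi=\omega=\partial_t\omega=0$. It has a unique local solution, which is even in
$t$ and agrees with the static one where both are defined. The $\pm\pm$ components of
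\eqref{eq:eom} hold at $t=0$, and they propagate because the stress tensor \eqref{eq:T} is
conserved. We thus obtain a solution of the semi-classical equations, with a reflecting wall, in
a neighborhood of the slice from $B$ to beyond $X$. This is all that \eqref{eq:unbounded}
requires, and we make no claim about the late-time behavior of these solutions.

\end{document}
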